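\documentclass[a4paper,12pt]{amsart}
\usepackage[hmargin=2.54cm,vmargin=3.17cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}

\title[Quasilinear currents from one measurement]{The Calder\'on Problem for Quasilinear Currents with One Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that one boundary measurement determines a real analytic quasilinear conductivity, depending on position, potential and field, on a compact manifold of dimension $n\geq3$ with connected boundary. The applied voltage is a generic smooth function supported in an arbitrary patch. It does not depend on the medium and need not be small. For a general analytic current law, the responses to constant voltages are used as well. The law is recovered up to a potential-dependent change of coordinates and a Hall-type current. For laws that are only smooth in the potential, one voltage pattern with variable offset and amplitude suffices. This strengthens a theorem of Jin, which uses the whole local Dirichlet-to-Neumann map and assumes translation covariance.
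\end{abstract}

\maketitle

\textbf{Keywords:} Calder\'on's problem, single measurement, quasilinear elliptic equations, anisotropic conductivities, Baire category

\tableofcontents

\section{Introduction}

In electrical impedance tomography, voltages are applied to the surface of a body and the resulting currents are used to infer how the material conducts. Uniqueness theorems for this problem, which goes back to Calder\'on \cite{Cal80}, usually need infinitely many independent voltages. We show that one well-chosen voltage is enough for an analytic medium, even when the current depends nonlinearly on the potential and on the field.

Let $M$ be a compact connected oriented real analytic manifold of dimension $n\geq3$ with nonempty analytic boundary. A \textit{current} is a bundle map $\J:\R\oplus T^*M\to\Lambda^{n-1}T^*M$, written in oriented coordinates as a vector density $\J^i(x,s,\xi)$. With $\J[u]=\J(x,u,du)$, the potential solves
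\begin{equation}\label{eq:pde}
 \partial_i\J^i[u]=0\quad\text{in }M,\qquad u=f\quad\text{on }\partial M.
\end{equation}

\begin{remark}
Repeated indices are summed, with $1\leq i,j,l\leq n$ and $1\leq\alpha,\beta\leq n-1$. Boundary coordinates are $(x',t)$, where $t=x^n\geq0$ in $M$. Analytic means real analytic, and includes extension across $\partial M$. Neighborhoods of boundary points are taken in such an extension. For a real matrix, $a>0$ means that its symmetric part is positive definite.
\end{remark}

Except in Corollary \ref{cor:general}, we assume that constants are solutions and that the equation is elliptic at them:
\begin{equation}\label{eq:const}
 \partial_i\J^i(x,s,0)=0,\qquad \partial_\xi\J(x,s,0)>0\qquad(x\in M,\ s\in\R).
\end{equation}
Then \eqref{eq:pde} is well posed for $f$ near any constant, and the \textit{Dirichlet-to-Neumann (DN) map} is $N_\J(f)=\iota^*\J[u]$, where $\iota:\partial M\to M$ is the inclusion. To allow large data, call a solution $u\in C^\infty(M)$ \textit{admissible} if $\partial_\xi\J(x,u,\theta\,du)>0$ for $0\leq\theta\leq1$. Small solutions are admissible, and all solutions are if $\J$ is elliptic everywhere. We call $N_\J(s)=\iota^*\J(x,s,0)$ the \textit{rest current}. It vanishes for every \textit{conductivity law} $\J=\sigma(x,s,\xi)\xi$.

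There are two obstructions to uniqueness. Both are best described on $E=M\times\R$.

\begin{definition}[Changes of coordinates]\label{def:pullback}
A current attaches an $(n-1)$-form to each hyperplane $\{ds=\xi\}\subset TE$. It can therefore be pulled back by a diffeomorphism $\Psi$, at those hyperplanes whose image is of the same type and orientation. If $\Psi$ maps the graph of $u$ onto that of $u'$ and induces $\Phi$ on the base, then $(\Psi^*\J)[u]=\Phi^*(\J[u'])$. We mostly use maps
\begin{equation}\label{eq:Psi}
 \Psi(x,s)=(F_s(x),s),\qquad \det D_xF_s>0.
\end{equation}
For these, with $A=D_xF_s+\partial_sF_s\otimes\xi$,
\begin{equation}\label{eq:pullback}
 (\Psi^*\J)(x,s,\xi)=(\det A)A^{-1}\J(F_s(x),s,A^{-T}\xi).
\end{equation}
Identities involving $\Psi^*\J$ are understood on the set $\{\det A>0\}$, which in each fiber is a half-space containing $\xi=0$, or the whole fiber.
\end{definition}

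\begin{definition}[Hall-type currents]
An $(n-1)$-form $\omega$ on $E$ defines a current by restriction to hyperplanes. These are the currents $\I^i(x,s)+\varphi^{ij}(x,s)\xi_j$ with $\varphi$ antisymmetric. We say that $\omega$ is of \textit{Hall type} if it is closed, and \textit{invisible} on $U\subset\partial M$ if its pull-back to $U\times\R$ vanishes. In coordinates these conditions read
\begin{equation}\label{eq:hall}
 \partial_i\I^i=0,\quad \partial_i\varphi^{ij}+\partial_s\I^j=0\quad\text{in }M,\qquad
 \I^n=\varphi^{n\alpha}=0\quad\text{on }U.
\end{equation}
They are the conditions of \cite{Jin26}.
\end{definition}

Let $\Gamma$ be an oriented analytic manifold of dimension $n-1$, and let $U\Subset\Gamma$ be open and nonempty. We compare manifolds $M_1,M_2$ whose boundaries both contain $\Gamma$ as an open subset, with its analytic structure and orientation. Suppose that $F_s:M_1\to M_2$ are diffeomorphisms fixing $U$ pointwise, that $\omega$ is of Hall type and invisible on $U$, and that
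\begin{equation}\label{eq:gauge}
 \J_1=\Psi^*\J_2+\omega.
\end{equation}
Then the definitions give $N_{\J_1}(s+\phi)=N_{\J_2}(s+\phi)$ on $U$ for all small $\phi$ vanishing outside $U$.

Our voltage patterns are taken from
\[
 \mathcal P_U=\{h\in C^\infty(\Gamma):h>0\text{ in }U,\ h=0\text{ outside }U\}
\]
and extended by zero. This is a $G_\delta$ subset of the Fr\'echet space $C^\infty(\Gamma)$, hence a Baire space.

\begin{theorem}[Recovery from one measurement]\label{thm:main}
There is a residual set $\mathcal R_U\subset\mathcal P_U$, depending only on $U$, with the following property. Let $\J_1,\J_2$ be analytic currents on $M_1,M_2$ that satisfy \eqref{eq:const} and have the same rest current on $U$. Fix $h\in\mathcal R_U$, $s_0\in\R$ and $\epsilon\neq0$. Let $u_1,u_2$ be admissible solutions with boundary value $f=s_0+\epsilon h$, and suppose that
\[
 \iota^*\J_1[u_1]=\iota^*\J_2[u_2]\quad\text{on }U.
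\]
\begin{enumerate}[label=(\roman*)]
\item There is an analytic diffeomorphism \eqref{eq:Psi} between neighborhoods of the graphs of $u_1$ and $u_2$ which maps one graph onto the other, is the identity on $U\times\R$, and satisfies \eqref{eq:gauge} with an analytic Hall-type current $\omega$ invisible on $U$.
\item If $U$ meets every component of $\partial M_1$ and of $\partial M_2$, then $\Psi$ extends to an analytic diffeomorphism $M_1\times\R\to M_2\times\R$. Equation \eqref{eq:gauge} holds on all of $M_1\times\R$, and $\omega$ is invisible on $U$.
\end{enumerate}
\end{theorem}

Thus, when the boundary is connected, the current measured on an arbitrarily small patch in response to one voltage determines an analytic conductivity law and the manifold, up to \eqref{eq:gauge}. The dependence of $F_s$ on $s$ cannot be avoided, by \cite[Appendix D]{Jin26}. Assumption \eqref{eq:const} can be removed by a change of variables.

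\begin{corollary}[General analytic currents]\label{cor:general}
Let $\J_1,\J_2$ be analytic currents with $\partial_\xi\J_m>0$ everywhere, and let $U$ meet every boundary component. Suppose that \eqref{eq:pde} has smooth solutions for all constant $f$ and for one $f=s_0+\epsilon h$ as above, and that the boundary currents of these solutions agree on $U$. Let $\mathcal E_m\subset M_m\times\R$ be the union of the graphs of all smooth solutions. Then \eqref{eq:gauge} holds on $\mathcal E_1$, with an analytic diffeomorphism $\Psi:\mathcal E_1\to\mathcal E_2$ fixing $U\times\R$ and a Hall-type current invisible on $U$. Here $\Psi$ need not preserve $s$.
\end{corollary}

Jin \cite{Jin26} does not assume analyticity in $s$. His regularity condition is
\begin{equation}\label{eq:reg}
 \J\in C^\infty,\qquad \J(\cdot,s,\cdot)\text{ and }\partial_s\J(\cdot,s,0)\text{ are analytic for each }s.
\end{equation}
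One solution takes only a bounded range of values, so it cannot determine such a law. One pattern still can. Call $\J$ \textit{translation covariant} if, for $f$ near any constant, adding a small constant to $f$ adds the same constant to the solution.

\begin{theorem}[Recovery from one pattern]\label{thm:pattern}
Let $U$ be arbitrary, let $h\in\mathcal R_U$, and let $\J_1,\J_2$ satisfy \eqref{eq:const} and \eqref{eq:reg}. Suppose that for each $s\in\R$ and all sufficiently small $|\epsilon|$,
\[
 N_{\J_1}(s+\epsilon h)=N_{\J_2}(s+\epsilon h)\quad\text{on }U.
\]
Then \eqref{eq:gauge} holds on $M_1\times\R$. Here $F_s:M_1\to M_2$ is a smooth family of analytic diffeomorphisms fixing $U$, and $\omega$ is a smooth Hall-type current invisible on $U$. If both currents are translation covariant, then $F_s$ is independent of $s$.
\end{theorem}

This contains \cite[Theorem 1.1]{Jin26}. That theorem assumes \eqref{eq:const}, \eqref{eq:reg}, translation covariance, $\J(x,0,0)=0$, and equality of $N_{\J_m}(s+\phi)$ on $\Gamma$ for all $s$ and \textit{all} small $\phi\in C_c^\infty(\Gamma)$. To deduce it, choose $U\Subset\Gamma$ meeting the same boundary components as $\Gamma$. The conclusions on $U$ extend to $\Gamma$ by analyticity in $x$.

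Appendix \ref{app:examples} shows that Theorem \ref{thm:main} fails for smooth currents, for analytic patterns, and without the hypothesis on the rest current. It also shows that (ii) needs its condition on $U$. We do not know whether finitely many constants would suffice in Corollary \ref{cor:general}, and we do not treat $n=2$.

\medskip
\noindent\textbf{Recovery near the boundary.} Analytic currents form a countable union of compact sets. A generic smooth $h$ contains oscillations too strong to be cancelled by any member of a given compact set. In Section \ref{sec:generic} we deduce that equality of one measurement forces the leading symbols of the first two variations of the DN maps to agree at $h$. We also deduce that the boundary $1$-jets of a solution satisfy no nontrivial analytic equation. In Section \ref{sec:boundary} this lets us move the symbol identities from the measured field to zero field, where they determine a normal form of the current.

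\medskip
\noindent\textbf{Recovery in the interior.} The linear and quadratic terms of $\J$ in $\xi$ define a Riemannian metric on $M\times\R$, for which every equivalence is an isometry. In Section \ref{sec:interior} we continue the local isometry along the graph of the solution. The non-analyticity of $h$ keeps the continuation from reaching the boundary too early and rules out monodromy. Theorem \ref{thm:pattern} is proved in Section \ref{sec:pattern}.

\subsection*{Relation to previous work}

\textit{Linear inverse problems.} Boundary determination with oscillating data is due to Kohn and Vogelius \cite{KV84}. For analytic metrics, Lee and Uhlmann \cite{LU89} combined boundary determination in normal coordinates with the continuation of isometries, which goes back to Myers \cite{Mye35}. We follow the same plan. Their geometric assumptions were removed in \cite{LU01}; see also \cite{LLS20}. Uniqueness from the local DN map has recently been obtained for smooth metrics \cite{OAI26} and for smooth magnetic Schr\"odinger operators \cite{CFKU26}.

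\textit{Nonlinear inverse problems.} Earlier results on quasilinear conductivities include \cite{SU97,CF21,CFKKU21}. The closest work is \cite{Jin26}. From it we take the setting, the Hall-type currents, and the boundary identity for three gradients together with its algebraic injectivity (Lemma \ref{lem:tensor}). Lin \cite{Lin26} treats smooth currents with $\J(x,s,0)=0$ and a symmetric linearization at zero. From the local DN map he recovers them near the zero section, up to \eqref{eq:pullback} and a skew term, without translation covariance. These results all use an infinite-dimensional family of boundary values. Ours require analyticity, as they must, and use one function.

\textit{Few measurements.} For the conductivity equation, finitely many measurements are known to determine polyhedral inclusions \cite{FI89} and finite-dimensional families of coefficients \cite{AS19,APSS26,SRM26}. The class considered here is infinite-dimensional. Single measurements also suffice for the fractional Calder\'on problem \cite{GRSU20}. The idea of packing many experiments into one irregular input appears, for the wave equation, in the work of Helin, Lassas and Oksanen \cite{HLO12}.

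\section{Preliminaries}

\subsection{Forward problems}
The linearization of \eqref{eq:pde} at $u$ and its transpose are
\[
 Lw=\partial_i(a^{ij}\partial_jw+b^iw),\qquad L^\star v=\partial_j(a^{ij}\partial_iv)-b^i\partial_iv,
\]
with $a^{ij}=\partial_{\xi_j}\J^i[u]$ and $b^i=\partial_s\J^i[u]$.

\begin{lemma}\label{lem:forward}
On a compact connected manifold with nonempty boundary, let $a,b\in C^{1,1/2}$ and $a>0$. Then the Dirichlet problems for $L$ and $L^\star$ are uniquely solvable in $C^{2,1/2}$. A solution of $Lw=0$ with nonnegative trace is nonnegative.
\end{lemma}
\begin{proof}
The operator $L^\star$ has no zeroth-order term, so the maximum principle and Schauder theory apply to it \cite[Chapter 6]{GT01}. Given $\psi\geq0$, solve $L^\star v=-\psi$ with zero trace. Then $v\geq0$. If $Lw=0$, Green's formula gives $\int w\psi=\int_\partial w\,|dv|\,a^{ij}\nu_i\nu_j$, where $\nu$ is the unit conormal. This proves positivity and uniqueness for $L$. The Fredholm alternative gives existence.
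\end{proof}

Let $u\in C^{2,1/2}$ be a solution along which $\partial_\xi\J>0$. By the implicit function theorem, for small $\phi$ there is a unique nearby solution $u^\phi$ whose trace is that of $u$ plus $\phi$, and $u^\phi$ depends smoothly on $\phi$. If $\J$ is analytic, such solutions are analytic in the interior \cite{Mor58}. Under \eqref{eq:const}, an admissible solution satisfies
\[
 \partial_i(\bar a^{ij}\partial_ju)+\partial_s\J^i(x,u,0)\partial_iu=0,\qquad
 \bar a=\int_0^1\partial_\xi\J(x,u,\theta\,du)\,d\theta>0,
\]
so it obeys the strong maximum principle.

\subsection{The metric of a current}
Expand
\[
 \J^i(x,s,\xi)=\I^i+(\gamma^{ij}+\varphi^{ij})\xi_j+\tfrac12Q^{ijl}\xi_j\xi_l+O(|\xi|^3),
\]
where $\gamma$ is symmetric, $\varphi$ is antisymmetric, and $Q$ is symmetric in $j,l$. Since $n\geq3$, there is a unique metric $g_s$ on $M$ with $\gamma^{ij}=\sqrt{\det g_s}\,g_s^{ij}$. Let $(\gamma_{jl})$ be the inverse of $\gamma$, and put
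\[
 T=\partial_s+\tfrac1{2n}\gamma_{jl}Q^{ijl}\partial_i.
\]
Let $\mathbf g$ be the metric on $E$ which restricts to $g_s$ on $M\times\{s\}$ and has $T$ as a unit normal to these level sets.

For analytic currents, an \textit{equivalence} is an analytic diffeomorphism \eqref{eq:Psi} between open sets such that $\J_1-\Psi^*\J_2$ is of Hall type for small $\xi$. Inverses of equivalences are equivalences. At points of $E_1=M_1\times\R$ that are mapped into $E_2=M_2\times\R$, analyticity in $\xi$ extends the identity to $\{\det A>0\}$.

\begin{lemma}\label{lem:metric}
\begin{enumerate}[label=(\alph*)]
\item The objects $g_s$, $T$, $\mathbf g$ of $\Psi^*\J+\omega$ are the pull-backs of those of $\J$. In particular, equivalences are isometries.
\item For compact sets $K_m\subset E_m$ there is $r>0$ such that every germ of an equivalence taking a point of $K_1$ to a point of $K_2$ extends to an equivalence between the geodesic balls of radius $r$.
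\end{enumerate}
\end{lemma}
\begin{proof}
(a) Adding $\omega$ changes neither $\gamma$ nor $Q$. Choose coordinates with $D_xF_s=\mathrm{Id}$ at the point considered, and put $V=\partial_sF_s$ and $\eta=\xi/(1+\xi\cdot V)$. By \eqref{eq:pullback},
\begin{align*}
 \Psi^*\J&=(1+\xi\cdot V)\J(\eta)-\bigl(\xi\cdot\J(\eta)\bigr)V\\
 &=\I+(\gamma+\varphi+\I\otimes V-V\otimes\I)\xi+\tfrac12Q(\xi,\xi)-\gamma(\xi,\xi)V+O(|\xi|^3).
\end{align*}
So $\gamma$ is unchanged and $T$ becomes $T-V$. Finally $d\Psi(T-V)=T$.

(b) Take $r$ smaller than the injectivity radii along $K_1$ and $K_2$. Then $\exp\circ\,d\Psi\circ\exp^{-1}$ is an analytic diffeomorphism between the balls, and it extends the germ by (a). Preservation of $s$ and the Hall-type condition are analytic identities in $(x,s)$, the latter among Taylor coefficients at $\xi=0$. They therefore persist on the ball.
\end{proof}

\subsection{Boundary-layer solutions}
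Fix a smooth compact convex domain $\Omega_0\subset\{t\geq0\}$ whose boundary contains the closed unit ball of $\{t=0\}$. Fix also a nonzero smooth $\chi_0\geq0$ with compact support in the open ball. A \textit{cell} $\Omega$ is the image of $\Omega_0$ under a rational dilation and a rational translation in $x'$. We write $\Omega'$ and $\chi$ for the images of the ball and of $\chi_0$.

For $\zeta\in\R^{n-1}\setminus\{0\}$ and $\tau\geq1$, put $\phi_\zeta=\chi e^{i\tau\zeta\cdot x'}$, extended by zero to $\partial\Omega$. Let $w_\zeta$ and $\widetilde w_\zeta$ be the solutions of $Lw=0$ and $L^\star\widetilde w=0$ in $\Omega$ with trace $\phi_\zeta$. Let $p(\zeta)=(\zeta,\lambda)$ be the solution of $a^{ij}(x',0)p_ip_j=0$ with $\operatorname{Im}\lambda>0$. It depends analytically on $a(x',0)$.

\begin{lemma}\label{lem:layers}
Suppose that $a,b$ are smooth near $\operatorname{supp}\chi$.
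\begin{enumerate}[label=(\alph*)]
\item There is an asymptotic expansion in $C^{2,1/2}(\Omega)$,
\[
 w_\zeta\sim\vartheta(t)\,e^{i\tau(\zeta\cdot x'+\lambda t)}\sum_{j\geq0}\tau^{-j}V_j(x',\tau t).
\]
Here $\vartheta$ is a cutoff equal to $1$ near $0$, $V_0=\chi$, and $V_j(x',y)$ is a polynomial in $y$ with smooth coefficients supported in $\operatorname{supp}\chi$. The expansion is uniform when $(a,b)$ ranges over a compact subset of $C^{1,1/2}(\Omega)$ that is bounded in $C^\infty$ near $\operatorname{supp}\chi$.
\item Let two such operators satisfy $a_2-a_1=t^k\dot a(x')+O(t^{k+1})$ and $b_2-b_1=O(t^k)$, with $k\geq1$. Then their $V_j$ agree for $j<k$, and their $V_k$ differ by $\chi\dot V$. The coefficients of the polynomial $\dot V$ are linear in $\dot a(x')$ and analytic in $a_1(x',0)$.
\end{enumerate}
The same statements hold for $\widetilde w_\zeta$.
\end{lemma}
\begin{proof}
Put $y=\tau t$ and $\delta=(i\zeta,\partial_y)$, and expand the coefficients in $t$. Formally,
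\[
 L\bigl(e^{i\tau\zeta\cdot x'}W(x',y)\bigr)=e^{i\tau\zeta\cdot x'}\sum_{j\geq0}\tau^{2-j}L_jW,\qquad L_0=a^{ij}(x',0)\delta_i\delta_j.
\]
Each $L_j$ is a differential operator with coefficients polynomial in $y$. It preserves the space of functions $Ve^{i\lambda y}$ with $V$ polynomial in $y$. Moreover
\[
 L_0(Ve^{i\lambda y})=a^{nn}e^{i\lambda y}\bigl(\partial_y+i(\lambda-\bar\lambda)\bigr)\partial_yV.
\]
Hence $L_0$ maps the subspace where $V(x',0)=0$ bijectively onto the whole space. We solve successively for the $V_j$, with $V_0=\chi$ and $V_j(x',0)=0$ for $j\geq1$. Long partial sums have the correct trace and solve the equation up to any prescribed negative power of $\tau$. Lemma \ref{lem:forward} then gives (a).

In (b), the operators $L_j$ agree for $j<k$, and the operators $L_k$ differ by $\delta_i\circ y^k\dot a^{ij}\delta_j$. This contains no derivative in $x'$, so the recursion gives the claim. The proof for $L^\star$ is identical.
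\end{proof}

Let each of $v_0,\dots,v_K$ be such a solution, possibly for different operators, with frequencies $\zeta_0,\dots,\zeta_K$ and covectors $p_0,\dots,p_K$. Consider an integral, over $\Omega$ or $\Omega'$, of a product of the $v_j$ or their first derivatives against a bounded coefficient that is smooth near $\operatorname{supp}\chi$. If $\sum\zeta_j\neq0$, integration by parts in $x'$ shows that the integral is $O(\tau^{-\infty})$, with the uniformity in (a). We call such terms \textit{nonresonant}. If $\sum\zeta_j=0$ and $B=t^k\dot B(x')+O(t^{k+1})$ is a smooth tensor, then the substitution $y=\tau t$ gives
\begin{equation}\label{eq:resonant}
 \int_\Omega B(dv_0,\dots,dv_K)\,dx
 =i^{K+1}k!\,\tau^{K-k}\Bigl(\int\chi^{K+1}\frac{\dot B(p_0,\dots,p_K)}{\mu^{k+1}}\,dx'+O(\tau^{-1})\Bigr).
\end{equation}
Here $\mu=-i\sum\lambda_j$ has positive real part.

\subsection{Multiple linearization}
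For a solution $u$ on a cell, let $N(\phi)=-\J^n[u^\phi]|_{\Omega'}$. If $v$ has trace $\psi\in C_c^\infty(\Omega')$, then $\langle N(\phi),\psi\rangle=\int_\Omega\J^i[u^\phi]\partial_iv\,dx$. Take $v=\widetilde w_{\zeta_0}$ and differentiate in $\phi$, extending derivatives complex multilinearly. The second variation of $u^\phi$ has zero trace and drops out because $L^\star v=0$. Thus
\begin{align}
 \langle DN(0)\phi_{\zeta_1},\phi_{\zeta_0}\rangle
 &=\int_\Omega(a^{ij}\partial_jw_{\zeta_1}+b^iw_{\zeta_1})\,\partial_i\widetilde w_{\zeta_0}\,dx,\label{eq:DN1}\\
 \langle D^2N(0)[\phi_{\zeta_1},\phi_{\zeta_2}],\phi_{\zeta_0}\rangle
 &=\int_\Omega\partial^2_{(s,\xi)}\J^i[u]\bigl((w_{\zeta_1},dw_{\zeta_1}),(w_{\zeta_2},dw_{\zeta_2})\bigr)\,\partial_i\widetilde w_{\zeta_0}\,dx.\label{eq:DN2}
\end{align}
In \eqref{eq:DN1}, either solution may be replaced by any function with the same trace. For two currents this gives
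\begin{equation}\label{eq:DNdiff}
 \langle(DN_2-DN_1)(0)\phi_\zeta,\phi_{-\zeta}\rangle
 =\int_\Omega\bigl((a_2-a_1)^{ij}\partial_jw_{1,\zeta}+(b_2-b_1)^iw_{1,\zeta}\bigr)\partial_i\widetilde w_{2,-\zeta}\,dx.
\end{equation}

\subsection{A tensor lemma}
The next lemma is the algebraic step in \cite[Section 4.2]{Jin26}. We include a short proof.

\begin{lemma}\label{lem:tensor}
Let $C^{ijl}$ be real and symmetric in $j,l$. If $C\bigl(p(-\zeta_1-\zeta_2);p(\zeta_1),p(\zeta_2)\bigr)=0$ for all linearly independent $\zeta_1,\zeta_2$, then $C=0$.
\end{lemma}
\begin{proof}
After a linear change of coordinates, $p(\zeta)=\zeta+i|\zeta|\nu$, where $\nu$ is a unit vector orthogonal to $\R^{n-1}$. Take $\zeta_1=e$ and $\zeta_2=\theta e'$, with $e,e'$ nonparallel unit vectors and $\theta>0$. The functions $1$, $\theta$ and $|e+\theta e'|$ of $\theta$ are linearly independent, so
\[
 C(e;p(e),p(e'))=C(\nu;p(e),p(e'))=0.
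\]
Since $n\geq3$, the vectors $p(e')$ span $\mathbb C^n$. Taking real and imaginary parts, we get $C(e;e,\cdot)=C(e;\nu,\cdot)=0$ and $C(\nu;\cdot,\cdot)=0$. Hence $C(X;X,\cdot)=0$ for all $X\in\R^n$. So $C$ is antisymmetric in its first two indices and symmetric in its last two, and therefore vanishes.
\end{proof}

\section{Generic boundary patterns}\label{sec:generic}

\subsection{Variations of a relation}
Fix a countable analytic atlas of $U$, and consider cells whose face $\Omega'$ lies in a chart. A \textit{state} on $\Omega$ consists of a current $\J$, a solution $u\in C^{2,1}(\Omega)$, and a closed rational ball $\mathcal B\subset\R^{1+n}$ containing the values of $(u,du)$. We require $\J$ to be analytic and elliptic on $\Omega\times2\mathcal B$. A smooth local solution of an analytic elliptic equation gives a state on every small cell near the point considered.

A \textit{relation over $h$} is one of the following collections of data, in which every state has $u=h$ on $\Omega'$ and the map $G$ satisfies $G(0)=0$.
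\begin{enumerate}[label=(R\arabic*)]
\item A state and a real analytic function $P$ on $\Omega'\times2\mathcal B$. Here $G(\phi)=P(x',u^\phi,du^\phi)|_{\Omega'}$.
\item Two states. Here $G=N_2-N_1$.
\item A state with a linear current $\J=a(x)\xi+b(x)s$, an analytic current $C(x,\xi)$, and a solution $z\in C^{2,1}(\Omega)$ of $Lz+\partial_iC^i(x,du)=0$ that vanishes on $\Omega'$. Let $z^\phi$ solve this equation with $u^\phi$ in place of $u$, and with the same trace as $z$. Here $G(\phi)=-\bigl(\J^n[z^\phi]+C^n(x,du^\phi)\bigr)|_{\Omega'}$.
\end{enumerate}
In case (R3), the argument used for \eqref{eq:DN2} gives, for $K=1,2$,
\begin{equation}\label{eq:R3}
 \langle D^KG(0)[\phi_{\zeta_1},\dots,\phi_{\zeta_K}],\phi_{\zeta_0}\rangle
 =\int_\Omega\partial_\xi^KC(x,du)(d\widetilde w_{\zeta_0};dw_{\zeta_1},\dots,dw_{\zeta_K})\,dx.
\end{equation}

\begin{proposition}\label{prop:baire}
For $h$ in a residual subset of $\mathcal P_U$, every relation over $h$ has the following property. Let $K\in\{1,2\}$, with $K=1$ in case (R1). Let $\zeta_1,\dots,\zeta_K\in\mathbb Q^{n-1}$ be linearly independent, and let $\zeta_0=-\sum_{j\geq1}\zeta_j$. Then
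\[
 \Lambda(\tau):=\langle D^KG(0)[\phi_{\zeta_1},\dots,\phi_{\zeta_K}],\phi_{\zeta_0}\rangle
\]
satisfies $\liminf_{\tau\to\infty}\tau^\ell|\Lambda(\tau)|=0$ for every $\ell$.
\end{proposition}
\begin{proof}
Fix the type of relation, the cell, the balls, the frequencies, and positive integers $R,\ell$. There are countably many choices. Let $\mathcal K$ be the set of data, with no condition on $h$ or on $G(0)$, such that the analytic functions involved satisfy
\begin{equation}\label{eq:analytic}
 |\partial^I(\,\cdot\,)|\leq R^{|I|+1}I!\quad\text{for all multi-indices }I,
\end{equation}
the ellipticity constants are at least $1/R$, and the solutions have $C^{2,1}$ norm at most $R$. With the $C^\infty$ topology on the analytic functions and the $C^{2,1/2}$ topology on the solutions, $\mathcal K$ is compact. By Lemma \ref{lem:forward} and the implicit function theorem, the maps $G_\kappa$, $\kappa\in\mathcal K$, are defined on a common $C^{2,1/2}$ neighborhood of $0$. As maps into $C(\Omega')$, they and their first three derivatives are uniformly bounded and depend continuously on $\kappa$.

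Let $Z$ be the set of $h\in\mathcal P_U$ for which some $\kappa\in\mathcal K$ is a relation over $h$ with
\begin{equation}\label{eq:lower}
 |\Lambda_\kappa(\tau)|\geq\tau^{-\ell}\quad\text{for all }\tau\geq\ell.
\end{equation}
By compactness $Z$ is closed. It suffices to show that it has no interior point.

Suppose that $h_0$ is one. Put $\psi=\sum_{j=1}^K(\phi_{\zeta_j}+\phi_{-\zeta_j})$, which is real and is $O(\tau^3)$ in $C^{2,1/2}$. A basic neighborhood of $h_0$ involves only finitely many derivatives. So we can fix $\ell'\geq\ell+10$ such that $h_0+\epsilon\psi\in Z$ for $\epsilon=\tau^{-\ell'}$ and all large $\tau$. Let $\kappa=\kappa_\tau$ be a corresponding relation, and put $\phi^0=-\epsilon\psi$. Taylor expansion of $G=G_\kappa$ about $\phi^0$ gives
\begin{equation}\label{eq:taylor}
 0=\langle G(0),\phi_{\zeta_0}\rangle
 =\sum_{j=0}^K\frac{\epsilon^j}{j!}\langle D^jG(\phi^0)[\psi,\dots,\psi],\phi_{\zeta_0}\rangle+O(\epsilon^{K+1}\tau^9).
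\end{equation}

The solutions $u^{\phi^0}$ stay in a compact subset of $C^{2,1/2}(\Omega)$, and on $\Omega'$ they equal the \textit{fixed} smooth function $h_0$. By local Schauder estimates they are bounded in $C^\infty$ near $\operatorname{supp}\chi$, uniformly in $\tau$. The same holds for $z^{\phi^0}$ in case (R3). Hence the term $j=0$ in \eqref{eq:taylor} is $O(\tau^{-\infty})$, and Lemma \ref{lem:layers} applies uniformly at these backgrounds.

Expand the other terms multilinearly. In case (R1) use
\[
 DG(\phi^0)\phi_\zeta=\partial_sP\,w_\zeta+\partial_\xi P\cdot dw_\zeta.
\]
In the other cases use \eqref{eq:DN1}, \eqref{eq:DN2} and \eqref{eq:R3} at these backgrounds. By linear independence of the frequencies, every term is nonresonant except
\[
 \epsilon^K\langle D^KG(\phi^0)[\phi_{\zeta_1},\dots,\phi_{\zeta_K}],\phi_{\zeta_0}\rangle
 =\epsilon^K\bigl(\Lambda_\kappa(\tau)+O(\epsilon\tau^9)\bigr).
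\]
So \eqref{eq:taylor} gives $\Lambda_{\kappa_\tau}(\tau)=O(\tau^{9-\ell'})$. This contradicts \eqref{eq:lower}.
\end{proof}

We use the proposition as follows. Suppose that on all small cells
\begin{equation}\label{eq:use}
 \Lambda(\tau)=\tau^d\Bigl(\int\chi^{K+1}c\,dx'+o(1)\Bigr),
\end{equation}
where $c$ is continuous in $x'$ and in the frequencies, and does not depend on the cell. Then the integral vanishes. Shrinking the cell gives $c=0$, first for rational frequencies and then for all.

\subsection{Two consequences}

\begin{lemma}[The boundary jets satisfy no analytic equation]\label{lem:dense}
Let $h$ be as in Proposition \ref{prop:baire}. Near $x_0\in U$, let $u$ be a smooth solution, with trace $h$, of an analytic equation $\partial_i\J^i[u]=0$ that is elliptic at $u$. Let $P(x',s,\xi)$ be analytic on a connected neighborhood of $(x_0,h(x_0),du(x_0))$. If $P(x',h(x'),du(x',0))=0$ for $x'$ near $x_0$, then $P\equiv0$.
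\end{lemma}
\begin{proof}
We may assume that $P$ is real, so that it gives a relation (R1) on small cells. By Lemma \ref{lem:layers}, \eqref{eq:use} holds with $d=1$ and $c=i\,\partial_\xi P\cdot p(\zeta)$, where $\partial_\xi P$ is evaluated on the jets of $u$. So $\partial_\xi P\cdot p(\zeta)=0$ for all $\zeta$. The imaginary part gives $\partial_{\xi_n}P=0$, and then $\partial_\xi P=0$. Now $\Lambda(\tau)=\int\chi^2\partial_sP\,dx'$, so $\partial_sP=0$. Differentiating the assumed identity in $x'$ gives $\partial_{x'}P=0$. Thus every first derivative of $P$ satisfies the hypothesis of the lemma. By induction, all derivatives of $P$ vanish at the given point.
\end{proof}

In particular, the lemma applies to functions $P(x',s)$ that vanish on an open piece of the graph of $h$.

\begin{lemma}[The graph has no analytic symmetries]\label{lem:rigid}
For $h$ in a residual subset of $\mathcal P_U$ the following holds. If an analytic diffeomorphism $(x',s)\mapsto(F(x',s),s)$ between connected open subsets of $U\times\R$ maps a nonempty open piece of the graph of $h$ into that graph, then it is the identity.
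\end{lemma}
\begin{proof}
Fix disjoint closed rational coordinate balls $B_1,B_2\subset U$, a closed rational interval $J$, and an integer $R$. Let $Z$ consist of those $h$ with $h(B_1)\subset J$ for which there is a map $F:B_1\times J\to B_2$, obeying \eqref{eq:analytic}, such that
\[
 H(x',s):=s-h(F(x',s))
\]
satisfies $H=0$ and $|\partial_sH|\geq1/R$ on the graph of $h$ over $B_1$. The set $Z$ is closed. Let $h_0\in Z$. If $h\in Z$ agrees with $h_0$ on $B_2$, then implicit differentiation bounds each derivative of $h$ on $B_1$ by a constant independent of $h$. So for a nonzero cutoff $\chi$ supported in $B_1$ and any $\ell$, the function $h_0+\tau^{-\ell}\chi\cos(\tau x^1)$ lies outside $Z$ for large $\tau$. Hence $Z$ is nowhere dense.

Let $h$ be as in Proposition \ref{prop:baire} and lie in none of the sets $Z$. For a map as in the statement, $H$ vanishes on a piece of the graph and $dH\neq0$, so $\partial_sH\neq0$ there. If $F(x',h(x'))\neq x'$ at some point of this piece, then $h$ lies in some $Z$. So $F(x',h(x'))=x'$ on the piece, and Lemma \ref{lem:dense} gives $F(x',s)=x'$.
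\end{proof}

We define $\mathcal R_U$ as the intersection of the residual sets in Proposition \ref{prop:baire} and Lemma \ref{lem:rigid}.

\section{Recovery near the boundary}\label{sec:boundary}

Assume the hypotheses of Theorem \ref{thm:main}. Replacing $\J_m$ by $\epsilon^{-1}\J_m(x,s_0+\epsilon s,\epsilon\xi)$, we may suppose that $f=h$. Let $x_0\in U$ be a maximum point of $h$, and put $e_0=(x_0,h(x_0))$.

\begin{proposition}\label{prop:local}
There is an equivalence $\Psi_0$ near $e_0$ which is the identity on $U\times\R$ and maps the graph of $u_1$ onto that of $u_2$.
\end{proposition}

The proof occupies this section.

\subsection{A normal form}
Let $\Theta_m(x',t,s)$ be the point of $M_m\times\{s\}$ at distance $t$ along the inward $g_{m,s}$-normal geodesic from $x'$. This is an analytic map of the form \eqref{eq:Psi}, and it is the identity at $t=0$. Pull back $\J_m$ by $\Theta_m$. At $t=0$ the matrix $A$ in \eqref{eq:pullback} is independent of $\xi$. So the new current is analytic near $\{e_0\}\times\R^n$, the graph of $u_m$ remains a graph near $e_0$, and the admissibility condition at $x_0$ is preserved.

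Next, regard the part $\I_m+\varphi_m\xi$ of the new current as an $(n-1)$-form $\omega_m$. Subtract from the current the exact form
\[
 d\int_0^t(\partial_t\lrcorner\,\omega_m)\,dt,
\]
which is invisible on $t=0$. The result has no terms containing $dt$ in its part $\omega_m$, that is, $\I_m^\alpha=\varphi_m^{\alpha\beta}=0$.

Keep the notation $\J_m,u_m$. These operations preserve \eqref{eq:const} and all boundary currents. By \eqref{eq:const}, $\partial_t\I_m^n=0$, so $\I_m$ is determined by the rest current. By Lemma \ref{lem:metric}(a), $g_{m,s}$ is in boundary normal form. Therefore
\begin{equation}\label{eq:normal}
 \I_1=\I_2,\qquad\varphi_m^{\alpha\beta}=0,\qquad\gamma_m^{\alpha n}=0,\qquad
 \det\bigl(\gamma_m^{nn}\gamma_m^{\alpha\beta}\bigr)=(\gamma_m^{nn})^{2n-4}.
\end{equation}

Since $dh(x_0)=0$, both covectors $du_m(x_0)$ are multiples of $dt$. By admissibility, $\J_m^n$ is strictly increasing in $\xi_n$ along the segment from $0$ to $du_m(x_0)$. At the two endpoints its values are the same for $m=1,2$. Hence, on a connected neighborhood $\mathcal O$ of the segment $\{(e_0,\theta\,du_1(x_0)):0\leq\theta\leq1\}$ in $(x',s,\xi)$-space, the implicit function theorem gives an analytic map $\hat\xi$ with
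\[
 \hat\xi_\alpha=\xi_\alpha,\qquad\J_2^n(x',0,s,\hat\xi)=\J_1^n(x',0,s,\xi).
\]
It satisfies $\hat\xi(x',s,0)=0$, and $du_2=\hat\xi(x',h,du_1)$ on the boundary near $x_0$. We take $\mathcal O$ so small that $\J_1$ is elliptic at $\xi$ and $\J_2$ at $\hat\xi$. If $\J_1=\J_2$ at $t=0$, then $\hat\xi=\xi$.

It suffices to prove that $\J_1=\J_2$. For then $u_2-u_1$ solves a linear elliptic equation with zero Cauchy data. It vanishes near $x_0$ by unique continuation \cite[Section 17.2]{Hor85}, and we can take $\Psi_0=\Theta_2\circ\Theta_1^{-1}$. Suppose instead that
\[
 \J_2-\J_1=t^kC(x',s,\xi)+O(t^{k+1}),\qquad C\not\equiv0,\quad k\geq0.
\]
By \eqref{eq:normal}, $C(x',s,0)=0$.

\subsection{Comparison of the backgrounds}
Let $k\geq1$, and put $z=u_2-u_1$ and $Y=\J_2[u_2]-\J_1[u_1]$. Then $z=O(t^2)$, $\partial_iY^i=0$, and $Y^n=0$ at $t=0$. Suppose that $z=O(t^{j+1})$ with $1\leq j\leq k$. Then $Y=O(t^j)$, so $\partial_tY^n=-\partial_\alpha Y^\alpha=O(t^j)$ and $Y^n=O(t^{j+1})$. On the other hand,
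\[
 Y^n=t^kC^n+\partial_{\xi_n}\J_1^n\,\partial_tz+O(t^{j+1}).
\]
If $j<k$, this gives $z=O(t^{j+2})$. By induction,
\begin{equation}\label{eq:z}
 z=O(t^{k+1}),\qquad\partial_tz=-t^k\,C^n/\partial_{\xi_n}\J_1^n+O(t^{k+1}).
\end{equation}

Now let $k\geq0$. On $\mathcal O$, let $a_1,Q_1$ be the first two $\xi$-derivatives of $\J_1$ at $(x',0,s,\xi)$. Let $a_2,Q_2$ be those of $\J_2$ at $(x',0,s,\hat\xi)$. Write $p_m(\zeta)$ for the covectors associated with $a_m$. If $k=0$, put $\dot a=a_2-a_1$ and $\dot Q=Q_2-Q_1$. If $k\geq1$, put
\[
 \dot a=\partial_\xi C-\frac{C^n}{a_1^{nn}}\,\partial_{\xi_n}a_1,\qquad
 \dot Q=\partial_\xi^2C-\frac{C^n}{a_1^{nn}}\,\partial_{\xi_n}Q_1.
\]
These functions are analytic on $\mathcal O$. Evaluate them on the boundary jets of $u_1$. Then, using \eqref{eq:z} when $k\geq1$,
\[
 \partial_\xi\J_2[u_2]-\partial_\xi\J_1[u_1]=t^k\dot a+O(t^{k+1}),\qquad
 \partial_\xi^2\J_2[u_2]-\partial_\xi^2\J_1[u_1]=t^k\dot Q+O(t^{k+1}).
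\]
The corresponding differences of all other $(s,\xi)$-derivatives are $O(t^k)$. The two solutions form a relation (R2) on small cells near $x_0$.

\subsection{The first variation}
By \eqref{eq:DNdiff}, \eqref{eq:resonant} and \eqref{eq:use},
\begin{equation}\label{eq:first}
 \dot a\bigl(p_2(-\zeta),p_1(\zeta)\bigr)=0
\end{equation}
on the boundary jets of $u_1$. By Lemma \ref{lem:dense}, this identity holds on all of $\mathcal O$, and in particular at $\xi=0$.

There $\dot a=\partial_\xi C=\dot\gamma+\dot\varphi$ is the coefficient of $t^k$ in $(\gamma_2+\varphi_2)-(\gamma_1+\varphi_1)$. Also $p_m(\zeta)=(\zeta,i|\zeta|_m)$, where $|\zeta|_m^2=\gamma_m^{\alpha\beta}\zeta_\alpha\zeta_\beta/\gamma_m^{nn}$. By \eqref{eq:normal}, equation \eqref{eq:first} becomes
\[
 -\dot\gamma^{\alpha\beta}\zeta_\alpha\zeta_\beta-\dot\gamma^{nn}|\zeta|_1|\zeta|_2
 +i\dot\varphi^{n\alpha}\zeta_\alpha\bigl(|\zeta|_1+|\zeta|_2\bigr)=0.
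\]
The imaginary part gives $\dot\varphi=0$. If $k=0$, the real part factors as
\[
 -\bigl(\gamma_2^{nn}|\zeta|_2-\gamma_1^{nn}|\zeta|_1\bigr)\bigl(|\zeta|_1+|\zeta|_2\bigr)=0.
\]
If $k\geq1$, it says that $\gamma_1^{nn}\dot\gamma^{\alpha\beta}+\dot\gamma^{nn}\gamma_1^{\alpha\beta}=0$. In both cases
\[
 \gamma_2^{nn}\gamma_2^{\alpha\beta}-\gamma_1^{nn}\gamma_1^{\alpha\beta}=O(t^{k+1}).
\]
Since $n\geq3$, \eqref{eq:normal} shows that $\gamma_m$ is a smooth function of the matrix $(\gamma_m^{nn}\gamma_m^{\alpha\beta})$. So $\dot\gamma=0$, and we have proved that $C=O(|\xi|^2)$.

\subsection{The second variation}
Take $K=2$ in Proposition \ref{prop:baire}. We claim that \eqref{eq:use} holds with $d=2-k$, where $c$ is the restriction to the jets of $u_1$ of an analytic function on $\mathcal O$ of the form
\begin{equation}\label{eq:second}
 c=-i\,k!\,\mu^{-k-1}\dot Q\bigl(p_1(\zeta_0);p_1(\zeta_1),p_1(\zeta_2)\bigr)+\varrho,\qquad\varrho=O(|\dot a|).
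\end{equation}
Here $\mu$ is formed from $a_1$, and the bound on $\varrho$ is locally uniform.

For $k=0$, apply \eqref{eq:resonant} to \eqref{eq:DN2} for each current and subtract. The remainder $\varrho$ comes from replacing $a_2$ by $a_1$ in the covectors and in $\mu$.

For $k\geq1$, insert the expansions of Lemma \ref{lem:layers} into \eqref{eq:DN2}, put $y=\tau t$, expand the coefficients in $t$, and subtract. By Lemma \ref{lem:layers}(b), all powers of $\tau$ above $\tau^{2-k}$ cancel. Terms with an $s$-derivative of the current carry at least one factor of $\tau$ fewer, so they contribute $O(\tau^{1-k})$. At order $\tau^{2-k}$ there remains the term with $\dot Q$, which is given by \eqref{eq:resonant}. There also remain three terms in which $Q_1$ is paired with two leading profiles and one polynomial $\dot V$. These are integrals of polynomials against $e^{-\mu y}$. They are linear in $\dot a$, with coefficients analytic in $a_1$ and $Q_1$. This proves the claim.

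By \eqref{eq:use} and Lemma \ref{lem:dense}, $c=0$ on $\mathcal O$. Fix $(x',s)$ near $e_0$ with $C(x',s,\cdot)\not\equiv0$. Let $C_J$ be the lowest nonzero homogeneous term of $C$ in $\xi$, of degree $J\geq2$. If $k=0$, then $\hat\xi-\xi=O(|\xi|^J)$. So for every $k$,
\[
 \dot a=O(|\xi|^{J-1}),\qquad\dot Q=\partial_\xi^2C_J(\xi)+O(|\xi|^{J-1}).
\]
The terms of degree $J-2$ in \eqref{eq:second} give
\[
 \partial_\xi^2C_J(\xi)\bigl(p(\zeta_0);p(\zeta_1),p(\zeta_2)\bigr)=0\quad\text{for all }\xi,
\]
with $p$ computed at zero field. By Lemma \ref{lem:tensor}, $\partial_\xi^2C_J=0$, and so $C_J=0$. This contradiction proves Proposition \ref{prop:local}.\qed

\section{Recovery in the interior}\label{sec:interior}

We keep the normalization $f=h$ and return to the original currents. Let $\Sigma_m\subset E_m$ be the graph of $u_m$, and let $\Sigma_m^\circ$ be its part over the interior of $M_m$. The hypersurface $\Sigma_m^\circ$ is analytic. By the strong maximum principle, $s>0$ on $\Sigma_m^\circ$. A point of $\partial\Sigma_m$ has $s>0$ exactly when it lies over $U$.

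\subsection{Continuation along the graph}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Call a germ of an equivalence at a point of $\Sigma_1^\circ$ \textit{matched} if it maps the germ of $\Sigma_1^\circ$ into $\Sigma_2^\circ$. The germs of $\Psi_0$ at points of $\Sigma_1^\circ$ near $e_0$ are matched.

\emph{Endpoints of paths.} Let $c:[0,1]\to\Sigma_1$ be a path with $c([0,1))\subset\Sigma_1^\circ$. Suppose that $\Psi$ continues along $[0,1)$ through matched germs. By Lemma \ref{lem:metric}(b), applied to $K_m=\Sigma_m$, it extends to a neighborhood of $e_1=c(1)$. Moreover $e_2=\Psi(e_1)\in\Sigma_2$. We claim that if $s(e_1)>0$, then $e_1$ and $e_2$ are both interior points or both boundary points.

Suppose that $e_1$ is interior and $e_2$ is not. Since $\Psi$ preserves $s$, the point $e_2$ lies over $U$. The function $P=(s-u_1)\circ\Psi^{-1}$ is analytic near $e_2$, and $dP\neq0$. It vanishes on open subsets of $\Sigma_2^\circ$ arbitrarily close to $e_2$. By analyticity of $\Sigma_2^\circ$, it vanishes on $\Sigma_2$ near $e_2$. In particular $P(x',0,h(x'))=0$, so $P(x',0,s)\equiv0$ by Lemma \ref{lem:dense}. Then $dP(e_2)$ annihilates both $T\Sigma_2$ and $\partial_s$, which is impossible. The opposite case is symmetric, and the claim follows.

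If both points are interior, the germ at $e_1$ is matched, by analyticity. Consequently $\Psi_0$ continues through matched germs along every path in $\Sigma_1^\circ$.

\emph{Monodromy.} Suppose that the endpoint $e_1$ lies over $U$. The claim applies to $e_1$ and to all nearby points of $\partial\Sigma_1$. So $\Psi$ maps a piece of the graph of $h$ into that graph. By Lemma \ref{lem:dense}, applied to $t\circ\Psi$, it maps $U\times\R$ into itself near $e_1$. By Lemma \ref{lem:rigid}, it is the identity there.

Now take $e_1=e_0$. The germ obtained at $e_0$ and the germ $\Psi_0$ are orientation-preserving isometries that agree on a hypersurface, so they coincide. Hence the continuation of $\Psi_0$ over $\Sigma_1^\circ$ is single-valued.

\emph{Conclusion.} Each point of $\partial\Sigma_1$ has small neighborhoods whose intersection with $\Sigma_1^\circ$ is connected. So Lemma \ref{lem:metric}(b) extends $\Psi$ to a neighborhood of all of $\Sigma_1$, with $\Psi(\Sigma_1)\subset\Sigma_2$. In the same way $\Psi_0^{-1}$ extends to a neighborhood of $\Sigma_2$. By analytic continuation, the two maps are inverse to each other near the graphs. We have seen that $\Psi$ is the identity on $U\times\R$ near the graph of $h$. After shrinking the neighborhoods, this holds wherever it is defined on $U\times\R$.

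It remains to check that $\omega=\J_1-\Psi^*\J_2$ is invisible on $U$. Write $\omega=\I+\varphi\xi$. Equality of the measured currents gives $\I^n(x',h)+\varphi^{n\alpha}(x',h)\partial_\alpha h=0$ on $U$. By Lemma \ref{lem:dense}, $\I^n=\varphi^{n\alpha}=0$.
\end{proof}

\subsection{Continuation to all potentials}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Every component of $\partial\Sigma_1$ has points over $U$. By analytic continuation along these components, $\Psi$ maps $\partial E_1$ into $\partial E_2$ near $\partial\Sigma_1$. It preserves the inner side, because $\Psi(\Sigma_1^\circ)=\Sigma_2^\circ$. It maps the upper side of $\Sigma_1$ to the upper side of $\Sigma_2$, because it does so near $e_0$ and $\Sigma_1$ is connected. The same statements hold for $\Psi^{-1}$.

For $c\geq0$ define
\[
 E_m^+=\{(x,s)\in E_m:s\geq u_m(x)\},\qquad R_m(c)=\Sigma_m\cup\bigl(E_m^+\cap\{s\leq c\}\bigr).
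\]
The sets $R_m(c)$ are compact unions of vertical segments starting on $\Sigma_m$. Call $c$ \textit{good} if $\Psi$ continues to an equivalence between neighborhoods of $R_1(c)$ and $R_2(c)$ that maps one set onto the other. Since $R_m(0)=\Sigma_m$, the value $0$ is good. A value smaller than a good value is good.

Let $c$ be good. By continuation along vertical segments in the boundary, $\Psi$ and $\Psi^{-1}$ preserve the boundary and its inner side near $R_m(c)\cap\partial E_m$. It follows that at every point of $R_1(c)$, the map $\Psi$ takes the germ of $E_1^+$ onto the germ of $E_2^+$. As $c'\downarrow c$, the compact sets $R_m(c')$ decrease to $R_m(c)$. Since $\Psi$ preserves $s$, every $c'$ slightly larger than $c$ is good.

Next, suppose that all $c<c_*$ are good. By Lemma \ref{lem:metric}(b), with $K_m=R_m(c_*)$, the map $\Psi$ continues along each vertical segment up to the level $c_*$. Continuations along nearby segments agree. So $\Psi$ is defined near $R_1(c_*)$, and by continuity it maps this set into $R_2(c_*)$. The same is true of $\Psi^{-1}$, and the two continuations remain inverse to each other. Thus $c_*$ is good.

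Hence every $c$ is good, and $\Psi$ maps $E_1^+$ bijectively onto $E_2^+$. The regions below the graphs are treated in the same way, with $c$ decreasing from $\max h$. Finally, the identities $\Psi=\mathrm{id}$ and $\iota^*\omega=0$ extend to all of $U\times\R$ by analyticity in $s$.
\end{proof}

\subsection{Currents without constant solutions}

\begin{proof}[Proof of Corollary \ref{cor:general}]
We suppress $m$. The difference of two solutions satisfies a linear equation as in Lemma \ref{lem:forward}. So solutions are unique and are ordered by their traces. Let $v(x,\sigma)$ be the solution with constant trace $\sigma$.

By the holomorphic implicit function theorem, $v$ extends holomorphically in $\sigma$, with values in $C^{2,1/2}(M)$. Divide the equation by a positive analytic density and add the term $\partial_\sigma\partial_{\bar\sigma}v$, which is zero. This gives an analytic strongly elliptic system for $(\operatorname{Re}v,\operatorname{Im}v)$ in the variables $(x,\operatorname{Re}\sigma,\operatorname{Im}\sigma)$, with analytic Dirichlet data. Solutions of such systems are analytic up to the boundary \cite{Mor58}. So $v$ is jointly analytic.

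The function $\partial_\sigma v$ solves the linearized equation with trace $1$. It is positive by Lemma \ref{lem:forward} and the strong maximum principle. Every solution lies between $v(\cdot,\min f)$ and $v(\cdot,\max f)$. Therefore $(x,\sigma)\mapsto(x,v(x,\sigma))$ is an analytic diffeomorphism $E\to\mathcal E$ that fixes the boundary. The pulled-back current is
\[
 \J(x,v,d_xv+\partial_\sigma v\,\xi).
\]
It is analytic, is elliptic everywhere, and satisfies \eqref{eq:const}. Its rest current is the response of $\J$ to constant voltages. Now apply Theorem \ref{thm:main}(ii).
\end{proof}

\section{Recovery without analyticity in the potential}\label{sec:pattern}

We prove Theorem \ref{thm:pattern}. The order of the steps, first the linear part and then the higher Taylor coefficients, follows \cite{Jin26}.

\subsection{Recovery of the first-order derivatives}
Fix $s$. The linear currents
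\[
 \mathcal L_{m,s}(x,\sigma,\xi)=\partial_\xi\J_m(x,s,0)\xi+\partial_s\J_m(x,s,0)\sigma
\]
are analytic by \eqref{eq:reg}, and they satisfy \eqref{eq:const}. Differentiating the data in $s$ and in $\epsilon$ at $\epsilon=0$ shows that they have the same rest current and the same response to $h$ on $U$. Let $w_{m,s}$ be their solutions with trace $h$, and apply Theorem \ref{thm:main}(i).

For linear currents $T=\partial_\sigma$. So by Lemma \ref{lem:metric}(a), the equivalence has the form $(x,\sigma)\mapsto(F_s(x),\sigma)$. Here $F_s:(M_1,g_{1,s})\to(M_2,g_{2,s})$ is an analytic isometry fixing $U$, and $w_{1,s}=w_{2,s}\circ F_s$. By linearity, $\mathcal L_{1,s}-F_s^*\mathcal L_{2,s}$ is of Hall type and invisible on $U$ for all $\sigma$.

\begin{lemma}\label{lem:family}
The map $(x,s)\mapsto F_s(x)$ is smooth. For $s$ in a dense set $S\subset\R$, the field $V_s=\partial_sF_s\circ F_s^{-1}$ is analytic on $M_2$.
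\end{lemma}
\begin{proof}
Fix $s_*$, and call $x\in M_1$ regular if $F$ is smooth near $(x,s_*)$. Points near $U$ are regular, because $F_s$ preserves the normal geodesics issuing from $U$. If $x$ is a regular interior point, then $F_s=\exp\circ\,dF_s(x)\circ\exp_x^{-1}$ along short geodesics from $x$ that stay in $M_1$, and the exponential maps depend smoothly on $s$. So the regular points form an open and closed subset of the interior. Taking $x$ on the inward normal close to a boundary point shows that boundary points are regular too.

Now work locally in $s$, and cover $M_1$ by finitely many closed coordinate cubes that are mapped into charts. On a cube $[-1,1]^n$, substitute $x^j=\cos\theta_j$, and let $c_I(s)$ be the Fourier coefficients of a component of $F_s$. Analyticity on the closed cube is equivalent to exponential decay of these coefficients. By Baire's theorem, every interval contains a subinterval on which $|c_I(s)|\leq Re^{-|I|/R}$ for a fixed $R$. The functions $c_I''$ are uniformly bounded. On this subinterval, the inequality
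\[
 \|c_I'\|_\infty\lesssim\|c_I\|_\infty+\|c_I\|_\infty^{1/2}\|c_I''\|_\infty^{1/2}
\]
shows that $c_I'$ decays exponentially. So $\partial_sF_s$ is analytic on the cube for $s$ in a dense open set. Intersect these sets over the cubes.
\end{proof}

Put $\Psi(x,s)=(F_s(x),s)$. The current $\Psi^*\J_2$ is defined near $\xi=0$, and it has the same data on $U$ as $\J_2$. For $u=s+\epsilon w$, the form $(\Psi^*\J_2)[u]$ is the pull-back of $\J_2[u']$ by $x\mapsto F_{u(x)}(x)$, where $u'=s+\epsilon\,w\circ F_s^{-1}+O(\epsilon^2)$. Since the form $\J_2[s]$ is closed, Cartan's formula gives
\[
 \partial_\epsilon(\Psi^*\J_2)[s+\epsilon w]\big|_{\epsilon=0}
 =(F_s^*\mathcal L_{2,s})[w]+d\bigl(w\,F_s^*(V_s\lrcorner\,\J_2[s])\bigr).
\]
The last term is closed. Its pull-back to $U$ vanishes, because $V_s=0$ there.

Thus, for every $w$, both $(\J_1-\Psi^*\J_2)[s+\epsilon w]$ and its $\epsilon$-derivative are, at $\epsilon=0$, closed forms with zero pull-back to $U$. Let $\omega=\I+\varphi\xi$ be the first-order Taylor polynomial of $\J_1-\Psi^*\J_2$ in $\xi$. In coordinates, the preceding statement says that $\varphi$ is antisymmetric and that \eqref{eq:hall} holds. So $\J_3=\Psi^*\J_2+\omega$ has the same data on $U$ as $\J_1$, and $\J_1-\J_3=O(|\xi|^2)$.

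\subsection{Recovery of the higher-order derivatives}
Let $J\geq2$. Suppose that for all $(x,s)$,
\[
 \J_1-\J_3=C_J(x,s,\xi)+O(|\xi|^{J+1}),
\]
where $C_J$ is homogeneous of degree $J$ in $\xi$. Fix $s\in S$. By \eqref{eq:pullback}, \eqref{eq:reg} and Lemma \ref{lem:family}, $C_J(\cdot,s,\cdot)$ is analytic.

Write $u=w_{1,s}$, and let $L$ be the operator of $\mathcal L_{1,s}$. Subtract the equations for the solutions of $\J_1$ and $\J_3$ with trace $s+\epsilon h$. By Lemma \ref{lem:forward}, their difference is $\epsilon^Jz+O(\epsilon^{J+1})$, where
\[
 Lz+\partial_iC_J^i(x,s,du)=0,\qquad z|_{\partial M_1}=0.
\]
Equality of the data gives $\mathcal L_{1,s}^n[z]+C_J^n(x,s,du)=0$ on $U$. This is a relation (R3) on small cells.

If $C_J(\cdot,s,\cdot)\not\equiv0$, write it near a point of $U$ as $t^kC(x',\xi)+O(t^{k+1})$ with $C\not\equiv0$. By \eqref{eq:R3} with $K=2$, \eqref{eq:resonant} and \eqref{eq:use},
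\[
 \partial_\xi^2C(x',du)\bigl(p(\zeta_0);p(\zeta_1),p(\zeta_2)\bigr)=0.
\]
Lemma \ref{lem:tensor} gives $\partial_\xi^2C(x',du)=0$ on the boundary, and Lemma \ref{lem:dense} gives $\partial_\xi^2C\equiv0$. Since $C$ is homogeneous of degree $J\geq2$, it vanishes, which is a contradiction.

So $C_J=0$ for $s\in S$, and by continuity for all $s$. By induction, $\J_1-\J_3$ vanishes to infinite order at $\xi=0$. It is analytic in $\xi$ on the connected set $\{\det A>0\}$, and \eqref{eq:gauge} follows.

\subsection{Translation covariant currents}
If both currents are translation covariant, then $w_{m,s}=w_m$ is independent of $s$. Differentiating $w_1=w_2\circ F_s$ gives $dw_2(V_s)=0$. Let $s\in S$, and suppose that $V_s\not\equiv0$. Near a point of $U$, let $V(x')$ be the first nonzero Taylor coefficient of $V_s$ in $t$. Then $V\cdot dw_2=0$ on the boundary, and Lemma \ref{lem:dense} gives $V=0$, a contradiction. So $V_s=0$ for $s\in S$, and hence for all $s$. This completes the proof of Theorem \ref{thm:pattern}.\qed

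\appendix

\section{Necessity of the hypotheses}\label{app:examples}

By Lemma \ref{lem:metric}(a), a global identity \eqref{eq:gauge} implies that $(M_1,g_{1,s})$ and $(M_2,g_{2,s})$ have the same volume for every $s$. Each example below violates this.

\subsection{Smooth currents and analytic patterns}
Let $g$ be an analytic metric on $M$, and put $\gamma_1=\sqrt{\det g}\,g^{-1}$. Let $w$ be the harmonic extension of a nonconstant $h\in C^\infty(\partial M)$, and set
\[
 \gamma_2=\gamma_1+\sqrt{\det g}\,\bigl(|dw|_g^2\,g^{-1}-\nabla w\otimes\nabla w\bigr).
\]
Then $\gamma_2\,dw=\gamma_1\,dw$. So the linear currents $\gamma_m\xi$ have the same response to every $s+\epsilon h$ on the whole boundary. The volume of $g_m$ is $\int(\det\gamma_m)^{1/(n-2)}dx$, and $\det\gamma_2=(1+|dw|_g^2)^{n-1}\det\gamma_1$. Hence the volumes differ.

The conductivity $\gamma_2$ is smooth on $M$ and analytic in the interior. So no pattern works if analyticity up to the boundary is dropped. If $h$ is analytic on $\partial M$, then $\gamma_2$ is analytic on $M$. So no analytic pattern works even for analytic currents.

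\subsection{The rest current}
Let $M_1$ and $M_2$ be the flat tori $\R^n/3\mathbb Z^n$ and $\R^n/4\mathbb Z^n$ with the open unit ball removed, and let $U$ be the unit sphere. Let $w_m$ be the harmonic extensions of any smooth $h$. In a common collar, $w_1-w_2$ is harmonic with zero trace, so it is analytic up to the boundary. Its normal derivative has mean zero. Hence there is a harmonic function $v$, analytic on $M_2$, with $\partial_\nu v=\partial_\nu(w_1-w_2)$.

The analytic currents $\J_1=\xi$ and $\J_2=\xi+dv(x)$ satisfy \eqref{eq:const} and have the same response to $h$. The volumes differ. So the hypothesis on the rest current cannot be omitted.

\subsection{An unobserved boundary component}
Let $M=\{1\leq|x|\leq2\}$, and let $U$ be the outer sphere. Put
\[
 \J_1=\frac{\xi}{\sqrt{1+|\xi|^2}},\qquad
 F_s(x)=\Bigl(|x|+\tfrac12(2-|x|)\tanh s\Bigr)\frac{x}{|x|}.
\]
Regard $\J_1$ as a current on $\R^n$, and let $\J_2=\Psi^*\J_1$ on $M$. With $\eta=\operatorname{adj}(D_xF_s)^T\xi$, formula \eqref{eq:pullback} gives
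\[
 \J_2=\frac{\operatorname{adj}(A)\,\eta}{\sqrt{(\det A)^2+|\eta|^2}},
\]
which is analytic for all $\xi$. Both currents satisfy \eqref{eq:const} and have zero rest current.

We have $F_0=\mathrm{id}$, and every $F_s$ fixes $U$. So for a small solution $u$ that vanishes on the inner sphere, $x\mapsto F_{u(x)}(x)$ is a diffeomorphism of $M$ fixing the boundary. The two currents therefore have the same response to all small voltages supported on $U$. But $(M,g_{2,s})$ is isometric to the shell $\{1+\frac12\tanh s\leq|x|\leq2\}$, whose volume differs from that of $M$ when $s\neq0$. So the condition on $U$ in Theorem \ref{thm:main}(ii) is needed.

\end{document}
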